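\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Vol}{{\rm Vol}_F}
\newcommand{\BPV}{\textup{(\textbf{BPV})}}

\begin{document}

\title[A short proof of the Brezis-Poincar\'e-V\'azquez inequality]
{A short proof of the Brezis-Poincar\'e-V\'azquez inequality:\\ extremals and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krist\'aly and Szak\'al proved a sharp inequality interpolating between the Brezis-V\'azquez and Poincar\'e inequalities on Minkowski spaces, found its extremals, and showed that it forces a Finsler manifold with nonnegative $n$-Ricci curvature to be flat. We give short proofs of these results. The inequality follows by completing a square and applying Wulff's inequality to level sets. For an extremal, the volume radius of the level sets is $1$-Lipschitz, and a comparison of volumes shows that it is a distance function. Neither the P\'olya-Szeg\H o inequality nor the uniqueness of isoperimetric sets is used. Flatness follows from Bishop's comparison and one integration by parts. The proofs cover the whole range of the interpolation parameter and, in the flat case, every norm.
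\end{abstract}

\maketitle

\section{Introduction}

Brezis and V\'azquez \cite{BV} found that Hardy's inequality on a bounded open set $\Omega\subset\R^n$ admits a remainder which depends only on the volume of $\Omega$:
$$\int_\Omega|\nabla u|^2\dd x\geq\frac{(n-2)^2}{4}\int_\Omega\frac{u^2}{|x|^2}\dd x+j_0^2\left(\frac{\omega_n}{|\Omega|}\right)^{\frac2n}\int_\Omega u^2\dd x,\qquad u\in W_0^{1,2}(\Omega).$$
Throughout, $n\geq2$, $\omega_n$ is the volume of the Euclidean unit ball, and $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$.

Krist\'aly and Szak\'al \cite{KS} studied a family of inequalities which joins this one to the sharp Poincar\'e (Faber-Krahn) inequality. Let $(M,F)$ be a complete reversible Finsler manifold of dimension $n$, let $\Omega\subset M$ be bounded and open, and let $x_0\in\Omega$. For $\alpha\in[0,\frac{n-2}{2}]$ put
$$c_\alpha=\frac{(n-2)^2}{4}-\alpha^2,\qquad S_\alpha(\Omega)=j_\alpha^2\left(\frac{\omega_n}{\Vol(\Omega)}\right)^{\frac2n}.$$
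The \emph{Brezis-Poincar\'e-V\'azquez inequality} is
\begin{equation}\tag{\textbf{BPV}}
\int_\Omega F_*(x,Du)^2\dd V_F\geq c_\alpha\int_\Omega\frac{u^2}{d_F(x_0,x)^2}\dd V_F+S_\alpha(\Omega)\int_\Omega u^2\dd V_F,\qquad u\in C_0^\infty(\Omega),
\end{equation}
where the Hardy term is omitted if $c_\alpha=0$. The notation is recalled in Section \ref{sec-pre}. By density and Fatou's lemma, \BPV\ extends to $W_0^{1,2}(\Omega)$ whenever it holds.

The purpose of this paper is to give simpler proofs of the main results of \cite{KS}, namely Theorems 1.1--1.3 there. We begin with the flat case. A norm $F$ on $\R^n$ is always normalized so that its unit ball has measure $\omega_n$. The balls $B_y(R)=\{x:F(x-y)<R\}$ are the Wulff shapes.

\begin{theorem}\label{thm-flat}
Let $F$ be any norm on $\R^n$ and $\alpha\in[0,\frac{n-2}{2}]$. Let $\Omega\subset\R^n$ be an open set of finite measure $\omega_nR^n$ and let $x_0\in\Omega$. Then \BPV\ holds for all $u\in W_0^{1,2}(\Omega)$. Equality holds for some $u\neq0$ if and only if
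\begin{itemize}
\item[(a)] $\alpha>0$ or $n=2$, and
\item[(b)] $\Omega$ is a Wulff shape $B_y(R)$ minus a set of zero capacity, with $y=x_0$ if $c_\alpha>0$.
\end{itemize}
The extremals are then exactly the multiples of
$$u^\star(x)=F(x-y)^{\frac{2-n}{2}}J_\alpha\left(\sqrt{S_\alpha(\Omega)}\,F(x-y)\right).$$
\end{theorem}

Condition (b) makes precise the phrase ``$\Omega$ has a Wulff shape'' in \cite{KS}. The center matters when the Hardy term is present, and $W_0^{1,2}(\Omega)$ does not detect sets of zero capacity. In \cite{KS} the norm is smooth and strongly convex, and $\alpha\geq\frac{n-2}{2}\sqrt{1-l_F^2}$, where $l_F$ is the uniformity constant of $F$; see \cite{BPP} for a recent discussion of this restriction.

The proof in \cite{KS} obtains a minimizer from a convexity property of the Hardy functional, symmetrizes it, and solves the radial Euler-Lagrange equation. The existence step can be bypassed by symmetrizing an arbitrary function, as is done in \cite{BV} and, on curved spaces, by Krist\'aly, Mester and Mezei \cite{KMM}. This route still needs the anisotropic P\'olya-Szeg\H o inequality \cite{AFLT}. To find the extremals for all $\alpha$ it also needs the equality case of that inequality, a theorem of Brothers-Ziemer type due to Esposito and Trombetti \cite{ET}.

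We use neither of these results. Our only geometric tools are the coarea formula and Wulff's inequality, without its equality case; both are already needed to prove the P\'olya-Szeg\H o inequality in \cite{AFLT}. Let $\rho(x)$ be the radius of a ball with the same volume as $\{u>u(x)\}$, and let $-w$ be the logarithmic derivative of the profile of $u^\star$. Expanding the square $(F_*(Du)-u\,w(\rho))^2$ proves \BPV. In case of equality the square vanishes and $\rho$ is $1$-Lipschitz. Each set $\{\rho<s\}$ then contains a ball of radius $s$, and it has the volume of that ball, so it is that ball.

Several ingredients have precedents. Transplanting $w$ to level sets is the idea of Bossel \cite{Bossel} and Daners \cite{Daners} for the Robin eigenvalue; Della Pietra and Gavitone \cite{DPG} treated its anisotropic version. Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ} prove Hardy-type inequalities by completing a square with a solution of a Riccati equation. They evaluate it at a distance function, which leads to constants involving a radius instead of the volume. The function $\rho$ goes back to Ryff \cite{Ryff}. Its gradient is used to study P\'olya-Szeg\H o extremals by Ferone and Volpicelli \cite{FV}, Burchard and Ferone \cite{BF}, and Mondino and Semola \cite{MS}. What we add is the combination of these ideas in one estimate, Proposition \ref{prop-square}, which yields both the inequality and its extremals.

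We turn to curved spaces.

\begin{theorem}\label{thm-rigid}
Let $(M,F)$ be a complete reversible $n$-dimensional Finsler manifold with nonnegative $n$-Ricci curvature, and let $\alpha\in[0,\frac{n-2}{2}]$. If \BPV\ holds on one ball $\Omega=B_{x_0}(R)$, with pole $x_0$, then $\Vol(\Omega)=\omega_nR^n$ and all flag curvatures at $x_0$ vanish. In particular, if \BPV\ holds for all bounded open sets $\Omega$ and all $x_0\in\Omega$, then the flag curvature vanishes identically.
\end{theorem}

The last assertion is \cite[Theorem 1.2]{KS}, where the case $\alpha=0$, $n\geq3$ is excluded. That proof uses Mittag-Leffler expansions, the Rayleigh sum, three monotonicity properties of products of Bessel functions, and a rigidity lemma for an integral inequality. All of these can be dropped, because the relevant integrand has an explicit primitive of one sign, see \eqref{eq-green}. What remains is Cheng's eigenvalue comparison argument \cite{Cheng}, which thus does extend to the singular potential. The test function is the one used in \cite{KS}.

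For Berwald spaces the two theorems combine as follows.

\begin{theorem}\label{thm-berwald}
Let $(M,F)$ be a complete reversible $n$-dimensional Berwald space with nonnegative Ricci curvature, and let $\alpha\in[0,\frac{n-2}{2}]$. The following are equivalent:
\begin{itemize}
\item[(i)] \BPV\ holds for all bounded open sets $\Omega\subset M$ and all $x_0\in\Omega$;
\item[(ii)] $(M,F)$ is isometric to a Minkowski space.
\end{itemize}
\end{theorem}

Section \ref{sec-pre} recalls Bishop's comparison and derives two identities from Bessel's equation. Theorem \ref{thm-flat} is proved in Section \ref{sec-flat}, and Theorems \ref{thm-rigid} and \ref{thm-berwald} in Section \ref{sec-rigid}.

\section{Preliminaries on Finsler manifolds and Bessel functions}\label{sec-pre}

Manifolds are connected, and our conventions are those of \cite{KS}; see also \cite{BCS,Ohta}. We write $F_*$ for the dual norm, $d_F$ for the distance, and ${\rm d}V_F$ and $\Vol$ for the Busemann-Hausdorff measure. For a normalized norm on $\R^n$ we have ${\rm d}V_F={\rm d}x$ and $d_F(y,x)=F(x-y)$. The function $d=d_F(x_0,\cdot)$ satisfies $F_*(x,Dd)=1$ almost everywhere. Nonnegative $n$-Ricci curvature means that ${\rm Ric}\geq0$ and that, along each geodesic $\sigma$, the density of ${\rm d}V_F$ with respect to the volume form of the fundamental tensor $g_{\dot\sigma}$ is constant. The second condition holds on every Berwald space \cite{Shen}.

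Let $(M,F)$ be complete with nonnegative $n$-Ricci curvature. Let $\Sigma$ be the unit sphere of $T_{x_0}M$, with its cone measure $\nu$ of total mass $n\omega_n$, and put $\sigma_v(s)=\exp_{x_0}(sv)$ for $v\in\Sigma$. In polar coordinates,
\begin{equation}\label{eq-polar}
\int_Mf(d)\dd V_F=\int_\Sigma\int_0^\infty f(s)\,\theta_v(s)\,s^{n-1}\dd s\dd\nu(v),
\end{equation}
where $\theta_v=0$ from the cut point of $\sigma_v$ on. For any norm on $\R^n$ the same formula holds with $\theta_v\equiv1$. Bishop's comparison theorem \cite{Shen,Ohta} states:
\begin{itemize}
\item[(B1)] $\theta_v$ is non-increasing and $0\leq\theta_v\leq1$. In particular $\Vol(B_{x_0}(R))\leq\omega_nR^n$.
\item[(B2)] If $\Vol(B_{x_0}(R))=\omega_nR^n$, then every $\sigma_v$ is minimizing on $[0,R]$, and every flag with pole $\dot\sigma_v(s)$, $0\leq s\leq R$, has zero curvature.
\end{itemize}
We recall the standard reason. Before the cut point, $\theta_v(s)s^{n-1}=\det A(s)$, where $A''+\mathcal RA=0$, $A(0)=0$, $A'(0)={\rm Id}$. Here $\mathcal R$ is the flag curvature operator in a parallel orthonormal frame normal to $\dot\sigma_v$. The symmetric matrix $U=A'A^{-1}$ solves $U'+U^2+\mathcal R=0$. Let $U^\circ$ be its trace-free part and $h=(\det A)^{1/(n-1)}$. Then
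$$(n-1)\,h''/h=-{\rm tr}\,\mathcal R-|U^\circ|^2\leq0,\qquad h(0)=0,\quad h'(0)=1,$$
which gives (B1). In the situation of (B2), for almost every $v$ we have $\theta_v=1$ on $(0,R)$. There $h(s)=s$, so $U^\circ=0$, $U={\rm Id}/s$ and $\mathcal R=0$. The conclusion passes to all $v$ by continuity.

\medskip

Given $R>0$ and $\alpha\in[0,\frac{n-2}{2}]$, define for $0<s<R$
\begin{equation}\label{eq-model}
\varphi(s)=s^{\frac{2-n}{2}}J_\alpha\left(\frac{j_\alpha s}{R}\right),\qquad w(s)=-\frac{\varphi'(s)}{\varphi(s)},\qquad W(s)=\frac{c_\alpha}{s^2}+\frac{j_\alpha^2}{R^2}.
\end{equation}
Then $\varphi>0$ on $(0,R)$, $\varphi$ has a simple zero at $R$, and Bessel's equation reads
\begin{equation}\label{eq-ode}
(s^{n-1}\varphi')'=-s^{n-1}W\varphi.
\end{equation}

\begin{proposition}\label{prop-model}
For $0<r<R$,
\begin{equation}\label{eq-riccati}
\int_0^r(w^2+W)\,s^{n-1}\dd s=r^{n-1}w(r).
\end{equation}
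In particular $w>0$, and $\varphi'<0$ on $(0,R]$. The integral $\int_0^R\varphi'^2s^{n-1}\dd s$ is finite if and only if $\alpha>0$ or $n=2$. In that case $\int_0^RW\varphi^2s^{n-1}\dd s$ is finite too, and
\begin{equation}\label{eq-green}
\int_0^r(\varphi'^2-W\varphi^2)\,s^{n-1}\dd s=r^{n-1}\varphi(r)\varphi'(r)\leq0,\qquad0<r\leq R.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq-ode}, the integrands in \eqref{eq-riccati} and \eqref{eq-green} are the derivatives of $s^{n-1}w$ and $s^{n-1}\varphi\varphi'$. It remains to look at $s=0$. We have $\varphi(s)=s^{-\gamma}g(s)$, where $\gamma=\frac{n-2}{2}-\alpha$ and $g$ is even and entire with $g(0)>0$. Hence $w=\gamma/s+O(s)$. Since $\gamma=0$ when $n=2$, we always have $s^{n-1}w\to0$. If $n=2$, then $\varphi$ is smooth and $W$ is constant. If $\alpha>0$, then $(\varphi'^2+W\varphi^2)s^{n-1}=O(s^{2\alpha-1})$ and $s^{n-1}\varphi\varphi'=O(s^{2\alpha})$. If $\alpha=0$ and $n\geq3$, then $\varphi'^2s^{n-1}\sim\gamma^2g(0)^2/s$.
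\end{proof}

We shall use the truncations
$$\tau_k(t)=\min\{(t-1/k)_+,\,k\},\qquad k\geq1.$$
For a first use, suppose that $\alpha>0$ or $n=2$, and work in either setting of \eqref{eq-polar}. The functions $\tau_k(\varphi(d))$ are Lipschitz with compact support in $B_{x_0}(R)$. They converge to $\varphi(d)$ in $W^{1,2}$ by dominated convergence, since $\theta_v\leq1$. Thus
\begin{equation}\label{eq-adm}
\varphi(d)\in W_0^{1,2}(B_{x_0}(R)).
\end{equation}

\section{Proof of Theorem \ref{thm-flat}}\label{sec-flat}

Let $F$, $\alpha$, $\Omega$ and $R$ be as in Theorem \ref{thm-flat}, so that $S_\alpha(\Omega)=j_\alpha^2/R^2$, and let $\varphi,w,W$ be given by \eqref{eq-model}. For a set $E$ of finite perimeter, with reduced boundary $\partial^*E$ and unit normal $\mathbf n$, put $P_F(E)=\int_{\partial^*E}F_*(\mathbf n)\dd\mathcal H^{n-1}$. We use two classical facts; see \cite{AFLT} and \cite[Chapters 13, 18 and 20]{Maggi}.
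\begin{itemize}
\item \emph{Coarea formula.} For $0\leq u\in W^{1,1}(\R^n)$ and Borel $f\geq0$,
$$\int_{\R^n}f(u)F_*(Du)\dd x=\int_0^\infty f(t)P_F(\{u>t\})\dd t.$$
\item \emph{Wulff's inequality.} If $|E|=\omega_nr^n$, then $P_F(E)\geq n\omega_nr^{n-1}$.
\end{itemize}

Fix a nonzero $u\in W_0^{1,2}(\Omega)$ with $u\geq0$, extended by zero to $\R^n$. Let $T=\operatorname{ess\,sup}u\in(0,\infty]$, and define
$$E_t=\{u>t\},\qquad|E_t|=\omega_nr(t)^n,\qquad\delta(t)=P_F(E_t)-n\omega_nr(t)^{n-1}\geq0.$$
For $0<t<T$ we have $0<r(t)<R$. Indeed, $r(t)=R$ would make $\min\{u,t\}=t\mathbf 1_\Omega$ a Sobolev function on $\R^n$, which is impossible.

We define the \emph{volume radius} $\rho:\Omega\to[0,R]$ as in Ryff \cite{Ryff}, using the first coordinate to break ties:
$$\omega_n\rho(x)^n=|I(u(x),x_1)|,\qquad I(t,\xi)=E_t\cup\{x\in\Omega:u(x)=t,\ x_1<\xi\}.$$
The sets $I(t,\xi)$, with $t\geq0$ and $\xi\in[-\infty,\infty]$, are nested, and their measures take every value in $(0,|\Omega|)$. If such a set has measure $\omega_ns^n$, then $\rho\leq s$ on it and $\rho\geq s$ on the rest of $\Omega$. It follows that $|\{\rho<s\}|=\omega_ns^n$ for $0<s\leq R$, and that $E_t=\{\rho<r(t)\}$ up to a null set. Hence, for Borel $f\geq0$,
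\begin{equation}\label{eq-rho}
\int_{E_t}f(\rho)\dd x=n\omega_n\int_0^{r(t)}f(s)s^{n-1}\dd s.
\end{equation}
Moreover $\rho=r(u)$ outside the countably many level sets $\{u=t\}$ of positive measure. On those sets $Du=0$ almost everywhere, so
\begin{equation}\label{eq-ru}
\rho=r(u)\quad\text{a.e.\ on }\{Du\neq0\}.
\end{equation}

\begin{proposition}\label{prop-square}
With this notation,
\begin{equation}\label{eq-main}
\int_\Omega F_*(Du)^2\dd x\geq\int_\Omega W(\rho)u^2\dd x+\int_\Omega\big(F_*(Du)-u\,w(\rho)\big)^2\dd x+\int_0^T2t\,w(r(t))\delta(t)\dd t.
\end{equation}
\end{proposition}

\begin{proof}
For $0<t<T$, relations \eqref{eq-rho} and \eqref{eq-riccati} give
\begin{equation}\label{eq-level}
\int_{E_t}(w^2+W)(\rho)\dd x=n\omega_nr(t)^{n-1}w(r(t))<\infty.
\end{equation}
In particular $z=\tau_k(u)w(\rho)$ belongs to $L^2(\Omega)$. By \eqref{eq-ru}, the coarea formula and \eqref{eq-level},
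\begin{align*}
\int_\Omega2zF_*(Du)\dd x&=\int_0^T2\tau_k(t)w(r(t))P_F(E_t)\dd t\\
&=\int_0^T2\tau_k(t)\int_{E_t}(w^2+W)(\rho)\dd x\dd t+\int_0^T2\tau_k(t)w(r(t))\delta(t)\dd t\\
&\geq\int_\Omega\big(z^2+W(\rho)\tau_k(u)^2\big)\dd x+\int_0^T2\tau_k(t)w(r(t))\delta(t)\dd t.
\end{align*}
The last step uses Fubini's theorem and $\int_0^u2\tau_k\geq\int_0^u2\tau_k\tau_k'=\tau_k(u)^2$. Insert this in the integral of the identity
$$F_*(Du)^2=(F_*(Du)-z)^2+2zF_*(Du)-z^2.$$
The integrals of $z^2$ cancel and all remaining terms are nonnegative. Fatou's lemma gives \eqref{eq-main} as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
Each integral in \BPV\ is the sum of the corresponding integrals for $u_+$ and $u_-$. So we first take $u\geq0$, $u\neq0$, as above.

\smallskip
\underline{Step 1}: \emph{the inequality.} Suppose $c_\alpha>0$, so that $n\geq3$. The sets $E_t$ and $B_{x_0}(r(t))$ have the same measure, and $F(x-x_0)^{-2}$ is larger inside this ball than outside. Therefore
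\begin{equation}\label{eq-bath}
\int_{E_t}\frac{{\rm d}x}{F(x-x_0)^2}\leq\int_{B_{x_0}(r(t))}\frac{{\rm d}x}{F(x-x_0)^2}=\int_{E_t}\frac{{\rm d}x}{\rho^2},
\end{equation}
with equality only if the two sets agree up to a null set. Integrating against $2t\dd t$, we see that the right-hand side of \BPV\ is at most $\int_\Omega W(\rho)u^2\dd x$. If $c_\alpha=0$, these two quantities are equal. Now \eqref{eq-main} proves \BPV.

\smallskip
\underline{Step 2}: \emph{the profile of an extremal.} Suppose that $u$ gives equality. Then \eqref{eq-main} yields
\begin{equation}\label{eq-equal}
F_*(Du)=u\,w(\rho)\quad\text{a.e.\ in }\Omega,\qquad\delta=0\quad\text{a.e.\ in }(0,T).
\end{equation}
Thus almost everywhere on $\{u>0\}$ we have $Du\neq0$, and so $\rho=r(u)$ and $u<T$. For $0<t<T$ the coarea formula gives
$$\omega_nr(t)^n=\int_{E_t}\frac{F_*(Du)}{u\,w(r(u))}\dd x=n\omega_n\int_t^T\frac{r(s)^{n-1}}{s\,w(r(s))}\dd s.$$
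So $r$ is continuous, hence of class $C^1$ on $(0,T)$, with $r(T-)=0$ and
\begin{equation}\label{eq-rprime}
r'(t)=-\frac1{t\,w(r(t))}.
\end{equation}
This says that $(\log\varphi(r(t)))'=1/t$, that is, $t=a\varphi(r(t))$ for a constant $a>0$. Letting $t\to0$ gives $r(0)=R$, so $u>0$ a.e.\ in $\Omega$. Consequently $r:[0,T)\to(0,R]$ is the inverse of $a\varphi$, and it is of class $C^1$ on $[0,T)$. If we put $\rho=R$ outside $\Omega$, then $\rho=r(u)$ and $u=a\varphi(\rho)$ a.e.\ in $\R^n$.

\smallskip
\underline{Step 3}: \emph{$\rho$ is a distance function.} For $0<\varepsilon<R$, apply the chain rule to
$$\max\{\rho,\varepsilon\}=r(\min\{u,a\varphi(\varepsilon)\}).$$
By \eqref{eq-equal} and \eqref{eq-rprime}, this function belongs to $W^{1,2}_{\rm loc}(\R^n)$ and its differential satisfies $F_*\leq1$ almost everywhere. It therefore has a representative which is $1$-Lipschitz with respect to $F$. Letting $\varepsilon\to0$, we find that the same is true of $\rho$.

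The function $R-\rho$ is Lipschitz and integrable, so it tends to $0$ at infinity. Since $|\{\rho<s\}|>0$ for all $s>0$, there is a point $y$ with $\rho(y)=0$. Then
$$B_y(s)\subset\{\rho<s\},\qquad0<s\leq R.$$
Both sets have measure $\omega_ns^n$, so they agree up to a null set. Hence $\rho(x)=\min\{F(x-y),R\}$. This proves that $u=au^\star$ in $B_y(R)$ and $u=0$ elsewhere.

\smallskip
\underline{Step 4}: \emph{conclusion.} Since $u$ has finite energy, Proposition \ref{prop-model} gives (a). If $c_\alpha>0$, equality in \eqref{eq-bath} for almost every $t$ forces $y=x_0$. The open set $\Omega$ agrees with $B_y(R)$ up to a null set, so $\Omega\subset B_y(R)$. The quasicontinuous representative of a function in $W_0^{1,2}(\Omega)$ vanishes outside $\Omega$, except on a set of zero capacity \cite[Chapter 4]{HKM}. As $u^\star$ is positive and continuous on $B_y(R)\setminus\{y\}$, we obtain (b).

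If $u$ is an extremal of arbitrary sign, then $u_+$ and $u_-$ both give equality. By Step 2 each of them is either zero or positive a.e.\ in $\Omega$, so one of them is zero.

Conversely, assume (a) and (b). Removing a relatively closed set of zero capacity does not change $W_0^{1,2}$, see \cite[Chapter 2]{HKM}. So $u^\star\in W_0^{1,2}(\Omega)$ by \eqref{eq-adm}. For $u^\star$, the difference of the two sides of \BPV\ is $n\omega_n$ times the integral \eqref{eq-green} with $r=R$, which is zero.
\end{proof}

\section{Proof of Theorems \ref{thm-rigid} and \ref{thm-berwald}}\label{sec-rigid}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Let $\beta\in[\alpha,\frac{n-2}{2}]$, with $\beta>0$ if $n\geq3$, and define $\varphi$ and $W$ by \eqref{eq-model} with $\beta$ in place of $\alpha$. By \eqref{eq-adm} we may test \BPV\ on $\Omega=B_{x_0}(R)$ with $\varphi(d)$. Using $c_\beta\leq c_\alpha$ and \eqref{eq-polar}, we get
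$$\left(S_\alpha(\Omega)-\frac{j_\beta^2}{R^2}\right)\int_\Omega\varphi(d)^2\dd V_F\leq\int_\Sigma\int_0^R(\varphi'^2-W\varphi^2)\,\theta_v(s)\,s^{n-1}\dd s\dd\nu(v).$$
By (B1) we have $\theta_v=\int_0^1\mathbf 1_{\{\theta_v>\lambda\}}\dd\lambda$, and each set $\{\theta_v>\lambda\}$ is an interval starting at $0$. So the inner integral is an average of integrals of the form \eqref{eq-green}, and it is nonpositive. Thus
$$S_\alpha(\Omega)\leq j_\beta^2/R^2.$$
Take $\beta=\alpha$, unless $\alpha=0$ and $n\geq3$; in that case let $\beta\downarrow0$ and use the continuity of $\beta\mapsto j_\beta$. We obtain $\Vol(\Omega)\geq\omega_nR^n$. By (B1) equality holds, and by (B2) all flag curvatures at $x_0$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-berwald}]
Theorem \ref{thm-flat} shows that (ii) implies (i). Assume (i). Since $(M,F)$ is a Berwald space, its $n$-Ricci curvature is nonnegative. By Theorem \ref{thm-rigid}, the flag curvature vanishes and every ball $B_{x_0}(R)$ has volume $\omega_nR^n$. By (B2), $x_0$ has no cut points, so $\exp_{x_0}:T_{x_0}M\to M$ is a diffeomorphism. As the curvature vanishes, the Jacobi equation shows that the differential of $\exp_{x_0}$ at $v$ is the parallel transport along $s\mapsto\exp_{x_0}(sv)$, $0\leq s\leq1$. On a Berwald space parallel transport preserves $F$, see \cite[Section 10.1]{BCS}. Hence $\exp_{x_0}$ is an isometry from the Minkowski space $(T_{x_0}M,F(x_0,\cdot))$ onto $(M,F)$.
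\end{proof}

\end{document}
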